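# Tiling $\mathbb R^6$ by crosses, and rigidity of cross tilings of prime size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horak and AlBdaiwi conjectured that the tiling of $\mathbb R^n$ by crosses is unique when $2n+1$ is prime. This was known for $n=2,3,5$. We prove the first open case, $n=6$. We also prove two results for every $n$ with $2n+1$ prime: every tiling by crosses is a translate of an integer tiling, and a tiling that shares more than three quarters of its crosses with a lattice tiling is that lattice tiling.

## 1. Introduction

Let $V_n=\{0,\pm e_1,\dots,\pm e_n\}\subset\mathbb Z^n$. The *cross* is $V_n+[0,1]^n$. A *tiling by crosses* is a set $T\subset\mathbb R^n$ such that the translates of the cross by $T$ cover $\mathbb R^n$ and have disjoint interiors.

A tiling is an *integer tiling* if $T\subset \mathbb Z^n$. This means that $T\oplus V_n=\mathbb Z^n$, that is, $T$ is a perfect single-error-correcting Lee code. A tiling is *regular* if it is a translate of an integer tiling.

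Golomb and Welch [4] gave the lattice tiling
$$\Lambda_n=\{x\in\mathbb Z^n: x_1+2x_2+\dots+nx_n\equiv0 \pmod{2n+1}\}.$$
Call an integer tiling *standard* if it is obtained from $\Lambda_n$ by permuting coordinates, changing their signs and translating.

### Previous results

If $2n+1$ is composite, there are non-regular tilings (Szabó [12]) and $2^{\aleph_0}$ non-congruent integer tilings (Horak and AlBdaiwi [5]). Horak and AlBdaiwi conjectured that every integer tiling is standard when $2n+1$ is prime, and they proved this for $n=2,3$.

Horak and Hromada [6] proved the conjecture for $n=5$. They also showed that, in any dimension where the conjecture holds, every tiling is regular.

Horak and Kim [7, 8] conjectured more generally that a tile of prime size which contains $0$ and generates $\mathbb Z^n$ has only lattice tilings, up to translation. They proved this for sizes at most $7$. Deng, Li and Zhang [2] recently proved Rédei's related conjecture on factorizations of $\mathbb F_p^3$. That theorem concerns rank three, whereas the case $n=6$ concerns factorizations of $\mathbb F_{13}^6$.

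To my knowledge, neither uniqueness nor regularity was known for any $n>5$ with $2n+1$ prime.

### New results

**Theorem 1.** Every tiling of $\mathbb R^6$ by crosses is a translate of a standard tiling. Thus there is exactly one such tiling up to congruence.

The next theorem makes the conditional result of [6] unconditional and extends it to other clusters of cubes.

**Theorem 2.** Let $V\subset\mathbb Z^n$ have prime size, and suppose that $e_1,\dots,e_n\in V-V$. If the translates of $V+[0,1]^n$ by $T$ tile $\mathbb R^n$, then $T$ lies in a single coset of $\mathbb Z^n$. In particular, if $2n+1$ is prime, every tiling by crosses is regular.

Together with Szabó's construction, this shows that non-regular tilings by crosses exist exactly when $2n+1$ is composite.

The third theorem shows that any counterexample to the conjecture must be far from every standard tiling. Integer tilings are periodic when $2n+1$ is prime (Lemma 4), so proportions are measured in one period.

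**Theorem 3.** Let $p=2n+1$ be prime. Let $\Lambda$ be a standard tiling and let $T\ne\Lambda$ be an integer tiling by crosses. Then at most $3/4$ of the points of $\Lambda$ belong to $T$. If $p\equiv3\pmod4$, the proportion is at most $(p+1)/(2p-1)$.

The full conjecture is not proved here. Its first open case is now $n=8$.

The proof of Theorem 1 starts from the observation that coordinate plane sections of a tiling solve the toroidal queens problem. For $p=5,7,11$ all solutions of that problem are lines, which gives a short proof of the main theorem of [6]. For $p=13$ there are nonlinear solutions, and we show that they cannot fit together.

The only computer-based input is the published number of toroidal queens solutions. Everything else can be checked by hand.

## 2. Periodicity and regularity

The periodicity and dilation statements in the following lemma are known; see Szegedy [13] and Horak and Kim [7]. We include the short proof from [7].

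**Lemma 4.** Let $V$ be as in Theorem 2, let $|V|=p$, and suppose that $T\oplus V=\mathbb Z^n$. Then $T+p\mathbb Z^n=T$. Regarded as a subset of $\mathbb F_p^n$, the set $T$ has $p^{n-1}$ points. For distinct $v,v'\in V$, it meets every line with direction $v-v'$ exactly once.

*Proof.* Put $f=1_T$, so that $1_V*f=1$. For every prime $q$, the Frobenius identity gives
$$1_{qV}*f\equiv 1_V^{*q}*f=p^{q-1}\pmod q .$$

Take $q=p$. The $p$ numbers $f(x-pv)\in\{0,1\}$, $v\in V$, have sum divisible by $p$, so they are equal. Hence every element of $p(V-V)$ is a period of $T$, and in particular every $pe_i$ is. Summing $1_V*f=1$ over one period gives $|T|=p^{n-1}$.

For $q\ne p$, the function $g=1_{qV}*f$ is nonnegative and congruent to $1$ modulo $q$, so $g\geq1$. Since $1_V*g=p$, we get $g=1$. Iterating gives $T\oplus kV=\mathbb Z^n$ for every positive $k$ prime to $p$.

Consequently no two points of $T$ differ by $k(v-v')$ with $p\nmid k$. Thus $v-v'$ is nonzero modulo $p$, and each of the $p^{n-1}$ lines with this direction contains at most one point of $T$. By counting, each contains exactly one. ∎

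**Proof of Theorem 2.** The half-open cubes $t+v+[0,1)^n$, with $t\in T$ and $v\in V$, partition $\mathbb R^n$. To see this, fix $x$ and apply the tiling property to $x+\delta(1,\dots,1)$ for sufficiently small $\delta>0$.

Each half-open cube contains exactly one integer point, namely $\lceil t\rceil+v$, where the ceiling is taken coordinatewise. So every $z\in\mathbb Z^n$ equals $\lceil t\rceil+v$ for a unique pair $(t,v)$. In particular, $T'=\{\lceil t\rceil:t\in T\}$ satisfies $T'\oplus V=\mathbb Z^n$.

Fix $i$ and define
$$\omega:\mathbb Z^n\to\mathbb R/\mathbb Z,\qquad \omega(\lceil t\rceil+v)=t_i\bmod 1.$$
The half-open cubes partition each real line $z+\mathbb Re_i$ into half-open unit intervals. The endpoints of these intervals are congruent modulo $1$. Hence $\omega$ is constant on $z+\mathbb Ze_i$.

Now fix $z$ and $j$, and write $e_j=v'-v$ with $v,v'\in V$. By Lemma 4, the line $z-v+\mathbb Ze_i$ contains a point $t'\in T'$. Therefore
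$$\omega(z)=\omega(t'+v)=\omega(t'+v')=\omega(z+e_j).$$
So $\omega$ is constant. Since $i$ was arbitrary, $T$ lies in one coset of $\mathbb Z^n$. ∎

From now on $p=2n+1$ is prime, and integer tilings by crosses are regarded as subsets of $\mathbb F_p^n$.

## 3. Plane sections

For $x\in\mathbb F_p$, let $|x|\in\{0,\dots,n\}$ be the integer with $x=\pm|x|$.

A *queens function* is a map $\theta:\mathbb F_p\to\mathbb F_p$ such that $\theta(s)$, $\theta(s)+s$ and $\theta(s)-s$ are all permutations. Its graph is a placement of $p$ non-attacking queens on the $p\times p$ torus.

A *fan* is a family of $n-1$ queens functions $\theta_j$, each with $\theta_j(0)=0$, such that
$$\text{for every }s\ne0,\text{ the numbers }|\theta_j(s)/s|\text{ are }2,3,\dots,n\text{ in some order.}\tag{1}$$

Let $T$ be an integer tiling, let $z\in T$, and fix a coordinate $i$. For $j\neq i$, define the *section* $\theta_j$ by
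$$z+se_i+\theta_j(s)e_j\in T .$$
Lemma 4 shows that this determines $\theta_j(s)$ uniquely.

**Lemma 5.** The sections $\theta_j$, $j\ne i$, form a fan.

*Proof.* Clearly $\theta_j(0)=0$. Lemma 4 for the directions $e_i$ and $e_i\pm e_j$ shows that $\theta_j$ is a queens function. In particular, $\theta_j(s)\notin\{0,s,-s\}$ for $s\ne0$.

Suppose that $\theta_j(s)=\pm\theta_k(s)$ with $j\ne k$ and $s\ne0$. Then two points of $T$ differ by a nonzero multiple of $e_j\mp e_k$, contrary to Lemma 4. So the $n-1$ numbers in (1) are distinct elements of $\{2,\dots,n\}$. ∎

**Lemma 6.** If all sections of $T$, for all $z$ and $i$, are linear functions, then $T$ is standard.

*Proof.* By Lemma 4, $T$ is a graph $x_n=\varphi(x_1,\dots,x_{n-1})$. By hypothesis, $\varphi$ is affine in each variable separately. It is therefore a multi-affine polynomial, meaning one of degree at most one in each variable.

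The multi-affine polynomial $\partial\varphi/\partial x_i$ has no zero over $\mathbb F_p$, since $T$ contains no line with direction $e_i$. However, every nonconstant multi-affine polynomial has a zero: write it as $Rx_k+S$, with $R\ne0$ and $R,S$ independent of $x_k$, choose a point where $R$ does not vanish, and solve for $x_k$.

Thus every $\partial\varphi/\partial x_i$ is constant, and $T$ is a hyperplane $a\cdot x=c$. The tiling property says that $v\mapsto a\cdot v$ is a bijection $V_n\to\mathbb F_p$. So $|a_1|,\dots,|a_n|$ is a permutation of $1,\dots,n$, and $T$ is standard. ∎

We use the following published enumeration.

**Fact 7** (see [11]; also [1] and OEIS A051906). For $p=5,7,11,13$, the numbers of queens functions are $10$, $28$, $88$ and $4524$, respectively.

There are $p(p-3)$ affine queens functions. For $p=5,7,11$ these account for all queens functions, so Lemmas 5 and 6 recover the known cases $n=2,3,5$.

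## 4. Dimension six

Throughout this section $p=13$. The nonzero squares are $\pm1,\pm3,\pm4$, and the nonzero cubes are $\pm1,\pm5$. Let $\chi$ be the quadratic character.

### 4.1 The nonaffine queens functions

Define five odd functions as follows.

| $x$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $A$ | 0 | 2 | 9 | 6 | 8 | 3 | 1 | 12 | 10 | 5 | 7 | 4 | 11 |
| $B$ | 0 | 6 | 1 | 5 | 11 | 9 | 3 | 10 | 4 | 2 | 8 | 12 | 7 |
| $C$ | 0 | 3 | 5 | 9 | 12 | 6 | 2 | 11 | 7 | 1 | 4 | 8 | 10 |
| $D$ | 0 | 5 | 3 | 11 | 6 | 12 | 9 | 4 | 1 | 7 | 2 | 10 | 8 |
| $E$ | 0 | 6 | 3 | 1 | 8 | 11 | 9 | 4 | 2 | 5 | 12 | 10 | 7 |

Here $A(x)=2\chi(x)x$ and $B(x)=6\chi(x)x$. The function $C$ equals $3x$ on squares and $9x$ on nonsquares. The function $D$ equals $5x$ on cubes and $-5x$ on noncubes.

An odd function is a permutation exactly when its absolute values at $1,\dots,6$ are $1,\dots,6$ in some order. The next table lists these values and so verifies that all five are queens functions.

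| $F$ | $\lvert F(x)\rvert$ | $\lvert F(x)+x\rvert$ | $\lvert F(x)-x\rvert$ |
|---|---|---|---|
| $A$ | 2 4 6 5 3 1 | 3 2 4 1 5 6 | 1 6 3 4 2 5 |
| $B$ | 6 1 5 2 4 3 | 6 3 5 2 1 4 | 5 1 2 6 4 3 |
| $C$ | 3 5 4 1 6 2 | 4 6 1 3 2 5 | 2 3 6 5 1 4 |
| $D$ | 5 3 2 6 1 4 | 6 5 1 3 4 2 | 4 1 5 2 6 3 |
| $E$ | 6 3 1 5 2 4 | 6 5 4 1 3 2 | 5 1 2 4 6 3 |

**Lemma 8.** Every nonaffine queens function on $\mathbb F_{13}$ has the form
$$s\mapsto\pm\lambda^{-1}F(b+\lambda s)+c,$$
where $F\in\{A,B,C,D,E\}$, $\lambda\ne0$ and $b,c\in\mathbb F_{13}$.

*Proof.* All functions of this form are nonaffine queens functions. We count them, starting with the odd functions $\pm\lambda^{-1}F(\lambda s)$.

- For $F=A$ and $F=B$ there are two each, namely $\pm F$.
- For $F=C$ there are four. Their slopes on squares and nonsquares are $\pm(3,9)$ and $\pm(9,3)$.
- For $F=D$ there are six, given by a sign and a coset of the cubes.
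- For $F=E$ there are twelve. Indeed, $|E(x)/x|=6$ only for $x=\pm1$, so the function determines $\lambda$ up to sign, and then it determines the outer sign.

The five lists are disjoint, because the sets $\{|F(x)/x|:x\neq0\}$ are $\{2\}$, $\{6\}$, $\{3,4\}$, $\{5\}$ and $\{2,\dots,6\}$, respectively. This gives $26$ odd functions.

A nonaffine graph has at most one centre of symmetry. Two centres would give a nonzero translation preserving its $13$ points, which would make it a line. Hence the $26\cdot13^2=4394$ translates of these $26$ graphs are distinct.

Adding the $130$ affine queens functions gives $4524$. By Fact 7 there are no others. ∎

### 4.2 Profiles

Let $\theta$ be a queens function with $\theta(0)=0$. Its *profile* is $(N_2,\dots,N_6)$, where
$$N_m=\#\{s\ne0:|\theta(s)/s|=m\}.$$
By (1), the five profiles in a fan have sum
$$(12,12,12,12,12).\tag{2}$$

Call $\theta$ *pure of slope $m$* if $N_m=12$. Linear queens functions are pure. By Lemma 8, every nonlinear $\theta$ can be written as
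$$\theta(s)=\pm\lambda^{-1}\bigl(F(b+\lambda s)-F(b)\bigr).\tag{3}$$
We then say that $\theta$ belongs to the *family* $F$ and has *type* $F_b$. Its profile counts the absolute slopes of the chords from $(b,F(b))$ to the other points of the graph of $F$.

If $F(\mu x)=\pm\mu F(x)$ identically, with a fixed sign, then the types $F_b$ and $F_{\mu b}$ coincide. This holds for all $\mu\ne0$ when $F$ is $A$ or $B$, for squares when $F=C$, for cubes when $F=D$, and for $\mu=-1$ when $F=E$. The types $A_0,B_0,D_0$ are pure. So every function that is not pure has one of the types in Table 1.

**Table 1.** The middle column lists $\bigl|(F(x)-F(b))/(x-b)\bigr|$ for $x=0,1,\dots,12$, with a dot at $x=b$.

| Type | Absolute chord slopes | $(N_2,N_3,N_4,N_5,N_6)$ |
|---|---|---|
| $A_1$ | `2 . 6 2 2 3 5 6 3 2 2 5 2` | $(6,2,0,2,2)$ |
| $B_1$ | `6 . 5 6 6 4 2 5 4 6 6 2 6` | $(2,0,2,2,6)$ |
| $C_0$ | `. 3 4 3 3 4 4 4 4 3 3 4 3` | $(0,6,6,0,0)$ |
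| $C_1$ | `3 . 2 3 3 4 5 3 5 3 3 6 3` | $(1,7,1,2,1)$ |
| $C_2$ | `4 2 . 4 3 4 4 4 4 5 5 4 6` | $(1,1,7,2,1)$ |
| $D_1$ | `5 . 2 3 4 5 6 2 5 3 4 6 5` | $(2,2,2,4,2)$ |
| $D_2$ | `5 2 . 5 5 3 5 5 4 5 5 5 6` | $(1,1,1,8,1)$ |
| $D_4$ | `5 4 5 5 . 6 5 5 2 5 5 5 3` | $(1,1,1,8,1)$ |
| $E_0$ | `. 6 5 4 2 3 5 5 3 2 4 5 6` | $(2,2,2,4,2)$ |
| $E_1$ | `6 . 3 4 5 2 2 4 5 5 5 3 6` | $(2,2,2,4,2)$ |
| $E_2$ | `5 3 . 2 4 6 5 5 2 4 6 5 3` | $(2,2,2,4,2)$ |
| $E_3$ | `4 4 2 . 6 5 6 4 5 5 4 6 5` | $(1,0,4,4,3)$ |
| $E_4$ | `2 5 4 6 . 3 6 3 5 2 5 4 5` | $(2,2,2,4,2)$ |
| $E_5$ | `3 2 6 5 3 . 2 3 3 5 5 2 5` | $(3,4,0,4,1)$ |
| $E_6$ | `5 2 5 6 6 2 . 5 3 3 4 5 4` | $(2,2,2,4,2)$ |

### 4.3 The possible fans

**Lemma 9.** If a fan has a pure member, then each of its members is pure or has type $C_0$.

*Proof.* If one member is pure of slope $m$, then by (2) the others have $N_m=0$. For $m\in\{2,5,6\}$, the only row of Table 1 with $N_m=0$ is $C_0$, and we are done.

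It remains to exclude the case in which every pure member has slope $3$ or $4$.

- If both slopes occur, the other three members are not pure and have $N_3=N_4=0$. There is no such row.
- If only $3$ occurs, the other four members have type $B_1$ or $E_3$. Then $\sum N_2\le8$, contrary to (2).
- If only $4$ occurs, the other four members have type $A_1$ or $E_5$. Then $\sum N_6\le8$, contrary to (2). ∎

**Lemma 10.** A fan with no pure member contains a member of family $D$ or $E$, but contains no member of type $D_2$ or $E_3$.

*Proof.* The quantity $N_2+N_6-N_5$ equals $6$ for $A_1$ and $B_1$, equals $-6$ for $D_2$ and $D_4$, and vanishes on every other row. By (2), its sum over the fan is $12$.

If $D_2$ or $D_4$ occurred, at least three members would therefore have type $A_1$ or $B_1$. This would give $\sum N_5\ge8+3\cdot2>12$. So neither $D_2$ nor $D_4$ occurs, and exactly two members have type $A_1$ or $B_1$.

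Next, $N_2-N_6$ has sum zero over the fan. It equals $4$ for $A_1$ and $-4$ for $B_1$, and has absolute value at most $2$ on every other row. Three other members cannot cancel a contribution of $\pm8$. So the fan contains one $A_1$ and one $B_1$.

For the member of type $A_1$, formula (3) and Table 1 show that $|\theta(s)/s|=3$ exactly when $\lambda s\in\{4,7\}$. Since $4$ is a square and $7$ is not, this happens at one square $s$ and at one nonsquare $s$. A function of type $C_0$ has $|\theta(s)/s|=3$ on all nonzero squares or on all nonsquares. By (1), the fan contains no $C_0$.

The remaining three members now have $N_5\in\{2,4\}$, with sum $8$. So two have type $C_1$ or $C_2$, and the third belongs to family $D$ or $E$. The other four members contribute zero to $\sum(N_2-N_6)$, so this last member has $N_2=N_6$. It is therefore not of type $E_3$. ∎

### 4.4 Proof of Theorem 1

By Theorem 2 we may assume that $T$ is an integer tiling.

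Suppose that a section of $T$ belongs to family $F$. Move the base point $z$ through the thirteen points of $T$ in that coordinate plane, keeping $i$ and $j$ fixed. By (3), this produces sections of type $F_b$ for every $b\in\mathbb F_{13}$. By Lemma 5, each of them belongs to a fan consisting of sections of $T$.

Lemmas 9 and 10 show that no fan contains $D_2$ or $E_3$. Hence no section of $T$ belongs to family $D$ or $E$.

By Lemma 10, every fan of sections of $T$ must then have a pure member. By Lemma 9, no section has type $A_1$, $B_1$ or $C_1$. Hence no section belongs to family $A$, $B$ or $C$ either.

Thus all sections are linear, and $T$ is standard by Lemma 6. ∎

**Corollary 11.** Let an abelian group $\Gamma$ be generated by a set $W=\{0,\pm w_1,\dots,\pm w_6\}$ of thirteen elements. If $S\oplus W=\Gamma$, then $S$ is a coset of a subgroup of index $13$.

*Proof.* The surjection $\mathbb Z^6\to\Gamma$ given by $e_i\mapsto w_i$ maps $V_6$ bijectively onto $W$. So the preimage of $S$ is an integer tiling by crosses, and Theorem 1 applies. ∎

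In particular, the Horak–Kim conjecture holds for centrally symmetric tiles of size $13$. Also, every perfect single-error-correcting Lee code in $(\mathbb Z/q\mathbb Z)^6$, $q\ge3$, is a translate of a linear code.

## 5. Proof of Theorem 3

For $p\le13$ every integer tiling is a hyperplane in $\mathbb F_p^n$, by Sections 3 and 4 (the case $p=3$ is trivial). Distinct hyperplanes share at most a proportion $1/p$ of their points. So assume that $p\ge17$.

We use the following results on directions. A set *determines* a direction if it has two points on a line with that direction. As before, $\chi$ denotes the quadratic character.

**Fact 12.** Suppose that $p$ noncollinear points of $\mathbb F_p^2$ determine $N$ directions.

1. $N\ge(p+3)/2$ (Rédei and Megyesi [10]).
2. If $N=(p+3)/2$, the set is an affine image of the graph of $x\mapsto x^{(p+1)/2}=\chi(x)x$ (Lovász and Schrijver [9]).
3. If $N>(p+3)/2$, then $N>2(p-1)/3$ (Gács [3]).

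Put $G=\mathbb F_p^n$, $\zeta=e^{2\pi i/p}$ and $f=1_T$. Let
$$\mathcal S=\{b\in G: v\mapsto b\cdot v\text{ is a bijection }V_n\to\mathbb F_p\}.$$
This set is closed under multiplication by nonzero scalars. The sum $\sum_{v\in V_n}\zeta^{b\cdot v}$ vanishes exactly when $b\in\mathcal S$. Since $1_{V_n}*f=1$, the Fourier support of $f$ lies in $\mathcal S\cup\{0\}$.

After translating both tilings, we have $\Lambda=a^\perp$ for some $a\in\mathcal S$.

**Lemma 13.** For $b\notin\langle a\rangle$, put $j(b)=|\mathcal S\cap(b+\langle a\rangle)|$. Then either $j(b)\le(p+1)/3$, or all of the following hold:
$$j(b)=\frac{p-3}2,\qquad p\equiv1\pmod4,\qquad b\in\langle a,a^*\rangle,$$
where $a_i^*=\chi(a_i)a_i$.

*Proof.* Define an odd function $u:\mathbb F_p\to\mathbb F_p$ by $u(a\cdot v)=b\cdot v$ for $v\in V_n$. It is nonaffine because $b\notin\langle a\rangle$.

We have $b+ta\in\mathcal S$ exactly when $-t$ is not the slope of a chord of the graph of $u$. Hence $j(b)=p-N$, where $N$ is the number of directions determined by this graph. If $N>2(p-1)/3$, then $3N\ge2p-1$, and so $j(b)\le(p+1)/3$.

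Otherwise Fact 12 gives $N=(p+3)/2$, and the graph has the form
$$O+\bigl(\{0\}\cup Qw_1\cup Qw_2\bigr),$$
where $Q$ is the group of nonzero squares and $w_1,w_2$ are independent.

The lines $O+\langle w_1\rangle$ and $O+\langle w_2\rangle$ are the only lines containing more than two points of the graph. Negation preserves the graph, so it fixes their intersection $O$. Thus $O=0$, and negation preserves each of the two lines. This forces $-1\in Q$, so $p\equiv1\pmod4$.

Since the set is a graph, the first coordinates of $w_1$ and $w_2$ are nonzero and have opposite quadratic characters. So $u(x)/x$ is constant on the squares and constant on the nonsquares. Hence $u$ is a linear combination of $x$ and $\chi(x)x$, which gives $b\in\langle a,a^*\rangle$. ∎

For $X\subset G$, write $\int_X g=p^{1-n}\sum_{x\in X}g(x)$, and put $\Lambda^c=G\setminus\Lambda$.

**Lemma 14.** Suppose that the Fourier support of $g:G\to\mathbb R$ meets every coset of $\langle a\rangle$ in at most $j$ points, where $j<p$. Then
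$$\int_\Lambda g^2\le\frac{j}{p-j}\int_{\Lambda^c}g^2 .$$

*Proof.* Write $g(x)=\sum_b c_b\zeta^{b\cdot x}$. Two characters agree on $\Lambda$ exactly when their frequencies lie in the same coset of $\langle a\rangle$. By Parseval's identity and Cauchy–Schwarz,
$$\int_\Lambda g^2=\sum_{K\in G/\langle a\rangle}\Bigl|\sum_{b\in K}c_b\Bigr|^2\le j\sum_b|c_b|^2=\frac jp\int_Gg^2 .$$
Rearranging gives the claim. ∎

If some $b$ has $j(b)>(p+1)/3$, let $P$ be the plane $\langle a,b\rangle=\langle a,a^*\rangle$. Otherwise let $P=\langle a\rangle$.

Let $h$ be obtained by averaging $f$ over the cosets of $P^\perp$. Equivalently, $h$ is the part of $f$ with frequencies in $P$. Note that $0\le h\le1$ and $P^\perp\subset\Lambda$.

Let $\varepsilon>0$ be the proportion of points of $\Lambda$ that are not in $T$. Since $|T|=|\Lambda|$,
$$\varepsilon=\int_\Lambda(1-h)=\int_{\Lambda^c}h .$$
Put
$$\alpha=\int_\Lambda(1-h)^2,\qquad \beta=\int_{\Lambda^c}h^2,\qquad \kappa=\frac{p+1}{2p-1}.$$

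As $f$ takes only the values $0$ and $1$, the mean of $(f-h)^2$ on a coset of $P^\perp$ is $h(1-h)$. The Fourier support of $f-h$ lies in $\mathcal S\setminus P$. By Lemma 13, we may apply Lemma 14 to $f-h$ with $j=(p+1)/3$. This gives
$$\varepsilon-\alpha\le\kappa(\varepsilon-\beta).\tag{4}$$

**Case 1: $P=\langle a\rangle$.** By Lemma 13, this case includes all $p\equiv3\pmod4$. Here $h$ is constant on $\Lambda$, so $\alpha=\varepsilon^2$. Then (4) gives $1-\varepsilon\le\kappa<3/4$, as required.

**Case 2: $P=\langle a,b\rangle$ is a plane.** Let $h_0$ be the average of $f$ over the cosets of $\Lambda$. The Fourier support of $h-h_0$ lies in $\mathcal S\setminus\langle a\rangle$. Moreover,
$$\int_\Lambda(h-h_0)^2=\alpha-\varepsilon^2,\qquad\int_{\Lambda^c}(h-h_0)^2\le\beta .$$
Lemma 14 with $j=(p-3)/2$ therefore gives
$$\alpha-\varepsilon^2\le\kappa'\beta,\qquad\text{where }\kappa'=\frac{p-3}{p+3}.\tag{5}$$

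To bound $\beta$, regard $h$ as a function on the plane $G/P^\perp$, with coordinates $(a\cdot x,b\cdot x)$. The image of $\Lambda$ is a vertical line $\ell$, and $\sum_{y\in\ell}(1-h(y))=p\varepsilon$. The image of $V_n$ is the graph in the proof of Lemma 13. It determines $(p+3)/2$ directions, none of them vertical.

By Lemma 4, $f(x)+f(x+t(v-v'))\le1$ for $t\ne0$ and distinct $v,v'\in V_n$. Averaging gives the same inequality for $h$.

Take a point $x\notin\ell$ of the plane. The lines through $x$ in those $(p+3)/2$ directions meet $\ell$ in distinct points $y$, and each of these satisfies $h(x)\le1-h(y)$. Summing gives $\frac{p+3}{2}h(x)\le p\varepsilon$. Thus $h\le2\varepsilon$ on $\Lambda^c$, and
$$\beta\le2\varepsilon^2.\tag{6}$$

For $p\ge17$ we have $\kappa'\ge\kappa$. Combining (4), (5) and (6),
$$(1-\kappa)\varepsilon\le\alpha-\kappa\beta\le\varepsilon^2+(\kappa'-\kappa)\beta\le(1+2\kappa'-2\kappa)\varepsilon^2 .$$
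Finally,
$$\kappa+\kappa'=\frac32+\frac{3}{2(2p-1)}-\frac6{p+3}<\frac32,$$
so $1+2\kappa'-2\kappa<4(1-\kappa)$. Hence $\varepsilon>1/4$. ∎
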